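\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\gl}{{\tilde g}}
\newcommand{\bA}{{\bar A}}
\newcommand{\bB}{{\bar B}}
\newcommand{\ms}{$\overline{\rm MS}$}

\begin{document}

\title{Gluino-Induced Dipole Operators in Radiative $B$ Decays:\\[1ex]
Fermion-Loop Corrections at Three Loops and to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The QCD corrections to the gluino contribution to $b\to s\gamma$ are
extended beyond the next-to-leading order, for arbitrary flavour violation
in the squark sector. The terms with the largest number of light-quark
loops are obtained at every order in $\alpha_s$ for:
i) the matching conditions of the dominant, dimension-five, magnetic and
chromomagnetic operators, at arbitrary squark and gluino masses;
ii) the anomalous-dimension matrix of these operators.
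The first new orders are the three-loop matching term proportional to the
number of light flavours $n_l$, and the four-loop anomalous dimensions
proportional to $n_l^3$. Quark--squark loops on the gluino line are summed
as well. Explicit values are given for equal squark and gluino masses.
\end{abstract}

\section{Introduction}
\label{intro}

The decay $\bar B\to X_s\gamma$ tests the flavour structure of
supersymmetry breaking with an accuracy that few other processes reach.
For $E_\gamma>1.6\,$GeV, the measured branching ratio is
$(3.49\pm0.19)\times10^{-4}$. The Standard Model (SM) prediction, at the
next-to-next-to-leading order (NNLO) in QCD, is
$(3.54\pm0.14)\times10^{-4}$~\cite{SM}. Three-loop matching conditions are
available in the SM~\cite{MS} and in models with two Higgs
doublets~\cite{HMS}.

Less is known about the gluino contribution. Its effective Hamiltonian was
constructed by Borzumati, Greub, Hurth and Wyler~\cite{BGHW}, who summed the
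leading logarithms. They found that the amplitude is dominated by dipole
operators of dimension five, in which the gluino mass flips the chirality.
The dimension-six dipole operators, and the four-quark operators that mix
into them, are generically suppressed by $m_b/m_\gl$. At the
next-to-leading order (NLO), the two-loop matching diagrams with a gluon
were calculated in Ref.~\cite{BMU}, and the remaining ones in
Ref.~\cite{GHPSS}. The two-loop mixing of four-quark operators into dipole
operators is given in Ref.~\cite{NS}, and the mixing among the dipole
operators is known through three loops~\cite{GHM}. No result seems to exist
for the gluino matching conditions beyond two loops, or for the anomalous
dimensions of the chromomagnetic operator beyond three.

Both limits are passed here for a gauge-invariant class of diagrams, those
with the largest number of light-quark loops. The same class was the
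starting point of the NNLO calculation of the matrix elements~\cite{BGS}.
The method for summing chains of quark loops is that of
Refs.~\cite{PMP,Broadhurst,BG}. The closest application is by Grozin and
Neubert~\cite{GN}, who treated the chromomagnetic moment of a heavy quark.
The present problem differs in that the chain corrects a loop with two
unequal masses, and all three lines at the gluino vertex carry colour. It
is solved analytically by a background-field technique of the kind reviewed
in Ref.~\cite{NSVZ}.

In Sec.~\ref{order}, the class of corrections is defined. The gluon chain
in a background field is derived in Sec.~\ref{chain}. The matching
conditions are given in Sec.~\ref{matching}, and the anomalous dimensions
in Sec.~\ref{running}. Explicit values and comparisons with known lower
orders are collected in Sec.~\ref{numbers}. The individual diagrams are
evaluated in the Appendix.

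\section{Ordering of the Corrections and the Effective Hamiltonian}
\label{order}

The dimension-five operators of Ref.~\cite{BGHW} are
${\cal O}_{7\gl,\gl}=g_s^2Q_7$ and ${\cal O}_{8\gl,\gl}=g_s^2Q_8$, with
\begin{equation}
Q_7=e\,(\bar s\sigma^{\mu\nu}P_Rb)F_{\mu\nu}\,,\qquad
Q_8=g_s\,(\bar s\sigma^{\mu\nu}T^aP_Rb)G^a_{\mu\nu}\,.
\end{equation}
Gluon exchange does not mix squark mass eigenstates. The coefficients can
therefore be written as
\begin{equation}
\begin{pmatrix}C_{7\gl,\gl}\\ C_{8\gl,\gl}\end{pmatrix}
=-\frac{g_Y^2}{g_s^2}\,\frac{C_F\,m_\gl}{16\pi^2}
\sum_{k=1}^6\Gamma_{DR}^{kb}\Gamma_{DL}^{*ks}
\begin{pmatrix}e_d\,c_7(X_k,Y)\\ c_8(X_k,Y)\end{pmatrix},
\label{defc}
\end{equation}
where $X_k=m_{\tilde d_k}^2$, $Y=m_\gl^2$, and $\Gamma_{DL,R}$ are the
squark mixing matrices. The primed coefficients follow from
$L\leftrightarrow R$. All parameters are \ms\ quantities at the matching
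scale $\mu$. In this scheme the gluino coupling $g_Y$ equals $g_s$ only at
lowest order, so the two are kept distinct.

It is useful to leave the colour of the heavy scalar $\phi$ and of the
heavy fermion $\lambda$ general. Their Casimir factors define three weights
through
\begin{equation}
C_F=\rho_\phi+\rho_\lambda\,,\qquad
C_\phi=\rho_\phi+\rho_\times\,,\qquad
C_\lambda=\rho_\lambda+\rho_\times\,.
\end{equation}
For squark and gluino, $\rho_\phi=-1/6$ and $\rho_\lambda=\rho_\times=3/2$.
The external photon or gluon is described by the fractions $q_\phi$ and
$q_\lambda=1-q_\phi$ of the quark charge carried by the two heavy lines,
and by a non-abelian factor $\kappa$:
\begin{equation}
\begin{array}{llll}
c_7:& q_\phi=1\,,& q_\lambda=0\,,&\kappa=0\,,\\[0.5ex]
c_8:& q_\phi=\rho_\phi/C_F=-1/8\,,& q_\lambda=\rho_\lambda/C_F=9/8\,,&
\kappa=C_A/2=3/2\,.
\end{array}
\end{equation}
With $\bar y=1-y$, the one-loop result of Ref.~\cite{BGHW} reads
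\begin{equation}
c^{(0)}=\int_0^1dy\;\frac{-q_\phi\,y\bar y+q_\lambda\,\bar y^2}{yX+\bar yY}\,.
\label{lo}
\end{equation}

Let $n_l$ count the closed loops of massless quarks that have only gauge
vertices. Each power of $n_l$ is gauge invariant, since it can be isolated
by adding quark flavours without superpartners. The series to be calculated
is
\begin{equation}
c=c^{(0)}+\sum_{n\ge1}a_s^n\,\beta_0^{\,n-1}c^{(n)}\,,\qquad
a_s=\frac{\alpha_s}{4\pi}\,,\quad \beta_0=-\frac23\,n_l\,,\quad
\xi\equiv\beta_0a_s\,.
\label{series}
\end{equation}
Here $c^{(1)}$ is the two-loop gluonic correction of Ref.~\cite{BMU}. For
$n\ge2$, $c^{(n)}$ gives the complete coefficient of the highest power of
$n_l$ at $n+1$ loops. It arises from one virtual gluon dressed with $n-1$
quark loops. An external photon attached to one of these loops gives zero
by Furry's theorem. An external gluon does not, and this requires a
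separate calculation.

\section{The Gluon Chain in a Background Field}
\label{chain}

\subsection{Feynman rules}

The calculation is done in Euclidean space, with $d=4-2\epsilon$ and
$\{\gamma_\mu,\gamma_\nu\}=-2\delta_{\mu\nu}$. A constant background along
one generator suffices to identify the dipole operators. For a line of unit
charge, the covariant momentum obeys
\begin{equation}
[P_\mu,P_\nu]=\theta_{\mu\nu}\,,\qquad
\slashed P^2=-P^2+\Omega\,,\qquad
\Omega=\tfrac12\theta_{\mu\nu}\gamma_\mu\gamma_\nu\,.
\end{equation}
To first order in $\theta$, every diagram is linear in the charges of its
lines. It is thus a weighted sum of diagrams in which unit charge flows
from $b$ to $s$ along a single path. Along that path, functions of $P$ are
represented by functions of the external momentum $p$, multiplied according
to
\begin{equation}
f\star g=fg+\tfrac12\theta_{\mu\nu}\,\partial_\mu f\,\partial_\nu g\,.
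\end{equation}
The other lines are ordinary momentum-space propagators. The propagators of
a charged squark, of a charged massless quark, and the chirality-flipping
part of that of a charged gluino (divided by $m_\gl$) are
\begin{equation}
\frac1{p^2+X}\,,\qquad
S(p)=\frac{\slashed p}{p^2}+\frac{\Omega_p}{p^4}\,,\qquad
\frac1{p^2+Y}+\frac{\Omega}{(p^2+Y)^2}\,,
\end{equation}
with $\Omega_p=\frac12\{\slashed p,\Omega\}$.

The gluon vertex is $\gamma_\mu$ for a quark and $-(p+p')_\mu$ for a squark.
The chirality-flipping part of the gluino line is
$m_\gl/(Y-\slashed P^2)$ in any field. Its vertex is therefore the scalar
one plus the spin term $\slashed q\wedge\gamma_\mu\equiv
\frac12[\slashed q,\gamma_\mu]$, where $q$ is the momentum of the absorbed
gluon. Two-gluon vertices give only scaleless tadpoles in the matching.

The Taylor-expanded $b\to s$ kernel has the form
$\Sigma_0+\Sigma_1p^2+\Sigma_2\Omega$. The mass term $\Sigma_0$ does not
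affect the dipole operators at first order in $g_Y^2$. The equation of
motion sets $P^2=\Omega$, so that
\begin{equation}
c=\Sigma_1+\Sigma_2\,.
\end{equation}
Applied at one loop, these rules give eq.~(\ref{lo}).

\subsection{The dressed gluon propagator}

The classical gluon kernel is $\Delta_{\mu\nu}-P_\mu P_\nu$, where
$\Delta_{\mu\nu}=P^2\delta_{\mu\nu}+2\theta_{\mu\nu}$ satisfies
$\Delta_{\mu\nu}P_\nu=P_\mu P^2$. The quark loop adds a transverse kernel.
With $t=k^2$ and $\Pi(t)\propto t^{-\epsilon}$ the usual vacuum
polarization, it must have the form
\begin{equation}
\bigl(\Delta\,\Pi(\Delta)\bigr)_{\mu\nu}-P_\mu\Pi(P^2)P_\nu
+\eta\,\Pi(t)\,\theta^\perp_{\mu\nu}\,.
\label{kernel}
\end{equation}
Indeed, the first two terms are transverse together, and the projection
$\theta^\perp$ orthogonal to $k$ is the only transverse tensor linear in
$\theta$.

The constant $\eta$ is fixed by the loop itself. The two quark lines share
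the gluon charge equally, so by symmetry it can be placed on one of them.
Let $L_0$ be the massless scalar bubble. Up to a common factor and to terms
proportional to $k_\mu$ or $k_\nu$,
\begin{equation}
\int_q{\rm tr}\Bigl[\gamma_\mu S(k+q)\gamma_\nu\frac{\slashed q}{q^2}\Bigr]
=\frac{2(d-2)}{d-1}\,tL_0\,\delta_{\mu\nu}+2(d-3)L_0\,\theta_{\mu\nu}\,.
\end{equation}
For the second term, set $r=k+q$. The trace is
$4(r\!\cdot\!q\,\theta_{\mu\nu}-r_\mu q_\sigma\theta_{\sigma\nu}
-r_\nu q_\sigma\theta_{\mu\sigma})/(r^4q^2)$. The integral of
$r\!\cdot\!q/(r^4q^2)$ is $(d-2)L_0/2$, and the $\delta_{\mu\sigma}$ part of
the integral of $r_\mu q_\sigma/(r^4q^2)$ is $L_0/4$.

In eq.~(\ref{kernel}), the coefficient of $\theta^\perp$ is
$2(t\Pi)'-\frac12\Pi+\eta\Pi=(d-\frac52+\eta)\Pi$. Comparison gives
\begin{equation}
\eta=\frac{(d-1)(d-3)}{d-2}-d+\frac52=-\frac{\epsilon}{2(1-\epsilon)}\,.
\end{equation}

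The gauge-fixing term $P_\mu(1+\Pi)P_\nu$ removes the longitudinal part of
the kernel. After inversion, $\theta^\perp$ can be replaced by $\theta$,
because it multiplies an on-shell amplitude, which is transverse. The term
of the propagator with $L-1$ quark loops is then
\begin{equation}
D_{\mu\nu}=D(t)\Bigl[\delta_{\mu\nu}+\chi\,\frac{\theta_{\mu\nu}}{t}\Bigr],
\qquad D(t)=\frac{(-\Pi)^{L-1}}{t}\,,\qquad
\chi=-2(1+u-\epsilon)-\frac{u-\epsilon}{2(1-\epsilon)}\,,
\label{prop}
\end{equation}
where $u=L\epsilon$. The first term in $\chi$ is $2tD'/D$, and the second is
$(L-1)\eta$.

\section{Wilson Coefficients at the Matching Scale}
\label{matching}

\subsection{Diagrams}

The gluon joins two of the lines $q$ (an external quark), $\phi$ and
$\lambda$. This gives six classes of diagrams, $T_{qq}$, $T_{q\phi}$,
$T_{q\lambda}$, $T_{\phi\lambda}$, $T_{\phi\phi}$ and $T_{\lambda\lambda}$.
A superscript $\phi$, $\lambda$ or $g$ indicates that the charge flows
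through the squark, the gluino or the gluon.

The weights of these paths follow from colour conservation at the gluino
vertex and from $T^aT^bT^a=(C_F-C_A/2)T^b$. Let $j$ be one of the heavy
lines and $j'$ the other. The paths $(j',j,g)$ have weights
$(\rho_jq_{j'},\,(\rho_j-\kappa)q_j,\,\kappa q_j)$ in $T_{qj}$, and the same
with $\rho_j\to C_j$ in $T_{jj}$. The path $j$ has weight $(C_F-\kappa)q_j$
in $T_{qq}$ and $-\rho_\times q_j$ in $T_{\phi\lambda}$, while $T^g_{qq}$ has
weight $\kappa$. Counting mirror diagrams, the sum is
\begin{equation}
{\cal M}(u)=\sum_{j=\phi,\lambda}q_j\bigl(\rho_\phi\Phi_j+\rho_\lambda\Lambda_j
+\rho_\times\Xi_j+\kappa K_j\bigr)\,,
\label{Mu}
\end{equation}
with
\begin{align}
\Phi_j&=T^j_{qq}+2T^j_{q\phi}+T^j_{\phi\phi}\,,\qquad
\Lambda_j=T^j_{qq}+2T^j_{q\lambda}+T^j_{\lambda\lambda}\,,\qquad
\Xi_j=T^j_{\phi\phi}+T^j_{\lambda\lambda}-T^j_{\phi\lambda}\,,\nonumber\\
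K_j&=(T^g_{qq}-T^j_{qq})+2(T^g_{qj}-T^j_{qj})+(T^g_{jj}-T^j_{jj})\,.
\label{blocks}
\end{align}

As explained below, the diagrams are needed only for $d=4$ at fixed $u$,
where $\chi=-2-5u/2$. Let $A=1/(l^2+X)$ and $B=1/(l^2+Y)$, and let a bar
denote the replacement of $l$ by $r=l+k$. Define
\begin{equation}
[f]_n=\int_0^\infty\frac{dt}{t^{1+u}}\int\frac{d^{4+2n}l}{\pi^{2+n}}\,f\,,
\qquad [f]=[f]_0\,,\qquad I=[\bA^2B^2]_1\,,\qquad W=AB\bA\bB\,,
\end{equation}
by analytic continuation in $u$. The Appendix gives
\begin{align}
T_{qq}^\phi&=T_{qq}^\lambda=-2uI\,,\qquad
T_{qq}^g=-2uI+\frac{2\chi}{1+u}I\,,\nonumber\\
T_{q\phi}^\lambda&=(1+\tfrac u2)I+2[\bA AB^2]_1-[\bA B^2]\,,\nonumber\\
T_{q\phi}^\phi&=(1+\tfrac u2)I+2[\bA AB^2]_1+u[\bA AB]\,,\nonumber\\
T_{q\phi}^g&=\tfrac12\Bigl(u+\frac{u-\chi}{1+u}\Bigr)I+\tfrac32[\bA AB^2]_1
+\tfrac{1+u}2\bigl([\bA AB]-2[\bA A^2B]_1\bigr)-\tfrac12[t\bA^2A^2B]_1\,,
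\nonumber\\
T_{q\lambda}^\phi&=(1+\tfrac u2)I+2[\bB A^2B]_1-2[\bB AB]
+2[t\bB^2A^2B]_1-3X[t\bB A^3B]\,,\nonumber\\
T_{q\lambda}^\lambda&=T_{q\lambda}^\phi+u[\bB AB]-[\bA B^2]
+[t\bB AB(3B-\bB)]\,,\nonumber\\
T_{q\lambda}^g&=T_{q\phi}^g\big|_{X\leftrightarrow Y}
+\tfrac12(u-4-3\chi)[\bB AB]+\tfrac12[t\bB^2AB(3A-B)]_1
+3[t\bB AB(B-XA^2)]\,,\nonumber\\
T_{\phi\lambda}^\phi&=T_0-(1-u)[tW]+[t^2B\bB W]_1\,,\nonumber\\
T_{\phi\lambda}^\lambda&=T_0+2[\bA B^2]-12[tBW]_1+[t^2B\bB W]_1\,,\nonumber\\
T_0&=-(2+u)I+6[tA(1-YB)W]_1+6(2+u)[tA\bB W]_2\,,\nonumber\\
T_{\phi\phi}^\phi&=T_{\phi\phi}^g=-(1+\tfrac u2)I-6Y[t\bA A^2B^3]_1\,,
\nonumber\\
T_{\phi\phi}^\lambda&=T_{\phi\phi}^\phi+[\bA B^2]+6[t\bA A^2B^2]_1\,,
\nonumber\\
T_{\lambda\lambda}^\phi&=-(1+\tfrac u2)I-6X[t\bB A^3B^2]_1
-3X[t^2\bB A^3B^2]\,,\nonumber\\
T_{\lambda\lambda}^\lambda&=T_{\lambda\lambda}^\phi+[\bA B^2]
+6[t\bB AB^2(2B+\bB)]_1+2[t^2\bB AB^2(3B-\bB)]-[t\bB AB(B-\bB)]\,,\nonumber\\
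T_{\lambda\lambda}^g&=T_{\lambda\lambda}^\phi+12[t\bB AB^3]_1+6[t^2\bB AB^3]
+(3u-1-\chi)[t\bB AB^2]+(3+u+\chi)[\bB AB]\,.
\label{Tlist}
\end{align}
Partial fractions, $AB=(B-A)/(X-Y)$, reduce every bracket to one Euler
integral, that is, to a Gauss hypergeometric function:
\begin{equation}
\Bigl[\frac{t^p}{(l^2+X_1)^i(r^2+X_2)^j}\Bigr]_n
=\frac{\Gamma(p-u)\,\Gamma(\nu)}{\Gamma(i)\Gamma(j)}
\int_0^1dy\,\frac{y^{i-1+u-p}\,\bar y^{\,j-1+u-p}}{(yX_1+\bar yX_2)^{\nu}}\,,
\label{master}
\end{equation}
where $\nu=i+j-2-n+u-p$. Thus ${\cal M}(u)$ is known in closed form for
arbitrary masses.

\subsection{Renormalization}

In terms of the renormalized gauge coupling,
\begin{equation}
-\Pi=\frac{\xi}{\epsilon+\xi}\,E(\epsilon)\Bigl(\frac{\mu^2}{t}\Bigr)^{\epsilon},
\qquad
E(\epsilon)=\frac{6e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}
{\Gamma(4-2\epsilon)}=1+\tfrac53\epsilon+\dots
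\end{equation}
The bare correction to $c$ is therefore
\begin{equation}
\frac1{\beta_0}\sum_{L\ge1}\frac{{\cal B}(\epsilon,L\epsilon)}{L}
\Bigl(\frac{\xi}{\epsilon+\xi}\Bigr)^{L},\qquad
{\cal B}(\epsilon,u)=\frac{e^{\gamma_E\epsilon}E^{u/\epsilon-1}}
{\Gamma(2-\epsilon)}\;u\,\mu^{2u}{\cal M}_d(u)\,,
\label{bare}
\end{equation}
where ${\cal M}_d$ is the $d$-dimensional version of eq.~(\ref{Mu}). The
function ${\cal B}$ is regular at the origin.

Sums of this form are treated in Refs.~\cite{PMP,Broadhurst,GN}. A term
$u^n$ of ${\cal B}$, with $n\ge1$, contributes the finite amount
$(n-1)!\,\xi^n$. The $u$-independent term contributes
${\cal B}(\epsilon,0)\ln(1+\xi/\epsilon)$, and its poles correspond to an
anomalous dimension $2a_s{\cal B}(-\xi,0)$. These poles must be cancelled by
the counterterms of $g_Y$, $m_\gl$, $X$ and of the operators. Hence
${\cal B}(\epsilon,0)$ is the sum of the corresponding anomalous dimensions,
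acting on the $d$-dimensional one-loop coefficient. The counterterms act on
that same coefficient, so it can be taken at $d=4$ after the subtraction.

The anomalous dimensions of the parameters follow from the ultraviolet
logarithms of one-loop diagrams in $d$ dimensions. In the Landau gauge,
their coefficients are:
\begin{itemize}
\item $(d-1)C$ for a fermion mass term, and $(d-1)(d-4)C/d$ for a fermion
kinetic term, where $C$ is the Casimir factor of the field;
\item $-4(d-1)C_\phi/d$ for the scalar kinetic term;
\item $(d-1)\rho_\lambda$ for the Yukawa vertex.
\end{itemize}
By eq.~(\ref{bare}), a combination $G(d)$ of these coefficients gives the
anomalous dimension $2a_s\,{\cal N}(\xi)\,dG(d)/4$ at $d=4+2\xi$, where
\begin{equation}
{\cal N}(\xi)=\frac{\Gamma(4+2\xi)}{3\,\Gamma(1-\xi)\Gamma^2(2+\xi)\Gamma(3+\xi)}
=1+\frac\xi6-\frac{13}{12}\xi^2+\Bigl(\frac{15}8-2\zeta_3\Bigr)\xi^3+\dots
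\label{Nxi}
\end{equation}
The logarithmic derivatives of $m_\gl$, $X$ and $g_Y^2$ with respect to
$\mu$ are then $-2a_s{\cal N}(3+2\xi)$ times $C_\lambda$, $C_\phi$ and
$C_F+C_\lambda-\xi C_\phi/2$, respectively. Such large-flavour results are
known; see Refs.~\cite{PMP,Antipin}. Adding the operator anomalous
dimensions, derived in Sec.~\ref{running}, one finds
\begin{align}
H(\xi)={\cal N}(\xi)\Bigl\{&(3+2\xi)\Bigl(C_F+2C_\lambda-\tfrac\xi2C_\phi
+C_\phi X\partial_X+2C_\lambda Y\partial_Y\Bigr)c^{(0)}\nonumber\\
&+\Bigl(C_F(1+2\xi)-\kappa\bigl(4+\tfrac{13}2\xi+\xi^2\bigr)\Bigr)c^{(0)}
+4C_F(1+\xi)\,c_8^{(0)}\Bigr\}\,,
\label{Hxi}
\end{align}
which takes the place of ${\cal B}(-\xi,0)$.

The finite part of $H(-\epsilon)\ln(1+\xi/\epsilon)$ is
$-\sum_{n\ge1}H_n\xi^n/n$, where $H_n$ are the Taylor coefficients of $H$.
The renormalized coefficients in eq.~(\ref{series}) are therefore, for every
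$n\ge1$,
\begin{equation}
\boxed{\;c^{(n)}=(n-1)!\,{\cal B}_n-\frac{H_n}{n}\,,\qquad
\sum_{n\ge0}{\cal B}_nu^n=u\,e^{5u/3}\mu^{2u}{\cal M}(u)\,.\;}
\label{main}
\end{equation}
Together with eqs.~(\ref{Mu})--(\ref{master}) and~(\ref{Hxi}), this is the
all-order matching condition. It does not rely on a mass-insertion
expansion.

\subsection{Quark--squark loops on the gluino line}

A second class of diagrams grows with the number $n_f$ of supersymmetric
flavours. It consists of chains of quark--squark loops on the gluino line.
These give the entire $n_f^n$ term at relative order $\alpha_s^n$. Loops on
a virtual gluon cost an additional power of $\alpha_s$, and squark tadpoles
vanish by their colour trace.

For massless quarks, the inverse gluino propagator becomes
$m_\gl-\slashed lZ-\Omega_lV$. With $x=l^2$ and $a_Y=g_Y^2/16\pi^2$, the
rules of Sec.~\ref{chain} give
\begin{equation}
Z=1-a_Y\sum_{k=1}^{2n_f}\int_0^1dy\,y\ln\frac{y(X_k+\bar yx)}{\mu^2}\,,
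\qquad
V=\frac{a_Y}2\sum_{k=1}^{2n_f}\int_0^1\frac{dy\,\bar y}{X_k+\bar yx}\,.
\end{equation}
The sums run over all squarks, and the pole of $Z$ has been absorbed in
$g_Y$ and $m_\gl$. The factor $\frac12$ is the fraction of the gluino charge
carried by the quark. The colour-symmetric part of the loop is proportional
to $\Omega_l\gamma_5$. It anticommutes with $\slashed l$ and drops out of
the chirality-flipping propagator.

After averaging over directions, the $\star$-square of
$\slashed lZ+\Omega_lV$ is $-xZ^2+\Omega Z(Z+xZ'-xV)$. The sum of the chains,
including the one-loop term, is thus the expansion in $a_Y$ of
\begin{equation}
c\,\big|_{\gl\ {\rm chain}}=\int_0^\infty x\,dx\left\{
-\frac{X}{(x+X)^3(Y+xZ^2)}
+q_\lambda\frac{Z(Z+xZ'-xV)}{(x+X)(Y+xZ^2)^2}\right\}.
\label{gchain}
\end{equation}
Its first-order term belongs to the diagrams calculated in
Ref.~\cite{GHPSS}. The higher orders are to be added to
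eq.~(\ref{series}).

\section{Wilson Coefficients at the Decay Scale}
\label{running}

The coefficients of $Q_7$ and $Q_8$ evolve according to
$\mu\,dC_j/d\mu=C_i\gamma_{ij}$. In the notation of Sec.~\ref{chain}, both
operators have the background vertex $\Omega$. The operator $Q_8$ has, in
addition, the one-gluon vertex $\slashed q\wedge\gamma_\mu$ and the
two-gluon vertex $\gamma_\mu\wedge\gamma_\nu$.

The ultraviolet logarithms are calculated in $d$ dimensions with the
propagator~(\ref{prop}) at $u=0$. Their coefficients are:
\begin{itemize}
\item gluon between the quark legs: $(C_F-\kappa)(d-4)^2/d$;
\item quark self-energies: $-C_F(d-2)^2/d$;
\item gluon from the operator to a leg, with the charge on the quark:
$2(C_F-\kappa)\{-(d-1)(d-2)+(d-5)(d-2)\}/d$;
\item the same, with the charge on the gluon:
$2\kappa\{-(d-1)(d-2)+(d-3)(d-2)-2(d-1)\chi\}/d$;
\item two-gluon vertex: $2\kappa\chi$.
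\end{itemize}
The third entry is the $p^2$ term plus the $\Omega_k$ term of
$-(\slashed k\wedge\gamma_\mu)S(p+k)\gamma_\mu$. The fourth consists of the
same $p^2$ term, the $\star$-product of the vertex with $D$, and the
$\theta_{\mu\nu}$ term of the propagator.

The first two entries, with $\kappa=0$, give the self-mixing of $Q_7$. The
third, with $\kappa=0$, gives the mixing of $Q_8$ into $e_dQ_7$. All five
give the self-mixing of $Q_8$. The respective sums are
\begin{gather}
G_{77}=-\frac{4C_F(d-3)}d\,,\qquad
G_{87}=-e_d\,\frac{8C_F(d-2)}d\,,\nonumber\\
G_{88}=G_{77}+\frac{G_{87}}{e_d}
+\frac{C_A}{2d}\,(16-26\epsilon+4\epsilon^2)\,.
\end{gather}
As in Sec.~\ref{matching}, $\gamma_{ij}=-2a_s{\cal N}\,dG_{ij}/4$ at
$d=4+2\xi$. To all orders in $\xi$,
\begin{equation}
\boxed{\;\gamma=a_s\,{\cal N}(\xi)
\begin{pmatrix}
2C_F(1+2\xi)&0\\[0.5ex]
8e_dC_F(1+\xi)\;&\;C_F(10+12\xi)-C_A\bigl(4+\frac{13}2\xi+\xi^2\bigr)
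\end{pmatrix}.\;}
\label{adm}
\end{equation}
The entry $\gamma_{77}$ is the known anomalous dimension of the tensor
current~\cite{BG}. The second row is new beyond three loops.

The factor $g_s^2$ in ${\cal O}_{7\gl,\gl}$ and ${\cal O}_{8\gl,\gl}$ adds
its own running to the diagonal. At lowest order this is $46a_s/3$ for five
flavours, and the entries $18$, $-32/9$ and $50/3$ of Ref.~\cite{BGHW} are
recovered. A factor $\overline m_b$ adds
$\gamma_m=2a_sC_F{\cal N}(3+2\xi)$. Equation~(\ref{adm}) therefore applies
also to the dimension-six dipole operators and to those of the SM.

In the SM normalization, eq.~(\ref{adm}) implies
$\gamma_{87}=e_d(\gamma_{77}+\gamma_m)$ at the leading power of $n_l$ in
every order. The expansions are
\begin{align}
\frac{\gamma_{87}}{e_d}&=\frac{32}3a_s-\frac{224}{27}n_la_s^2
-\frac{352}{81}n_l^2a_s^3
+\Bigl(\frac{512}{81}\zeta_3-\frac{608}{243}\Bigr)n_l^3a_s^4+\dots\,,
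\nonumber\\
\gamma_{88}+\gamma_m&=\frac{28}3a_s-\frac{61}{27}n_la_s^2
-\frac{461}{81}n_l^2a_s^3
+\Bigl(\frac{448}{81}\zeta_3-\frac{1081}{243}\Bigr)n_l^3a_s^4+\dots
\label{fourloop}
\end{align}
The first three terms of each line agree with eqs.~(9)--(11) of
Ref.~\cite{GHM}. This tests the constant $\eta$, which enters $\gamma_{88}$
from two loops onwards.

\section{Numerical Results}
\label{numbers}

Consider degenerate squarks with a small element $\delta_{LR,23}$ as the
only source of flavour violation, as in Ref.~\cite{BGHW}. To first order in
$\delta_{LR,23}$, the sum in eq.~(\ref{defc}) is proportional to
$\partial_Xc$. Set $X=Y=\mu^2=1$. The integral in eq.~(\ref{master}) is then
a beta function. For each of the eight functions in eq.~(\ref{blocks}), the
derivative $-\partial_X$ at fixed $Y$ equals
\begin{equation}
\frac{\Gamma(-u)\,\Gamma(1+u)\,\Gamma^2(2+u)}{120\,\Gamma(4+2u)}\;z(u)\,,
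\end{equation}
with the polynomials $z(u)$ of Table~\ref{tab}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|c|c}
 & $z(u)$ & $c^{(1)}$ & $-\partial_Xc^{(1)}$\\ \hline
$\Phi_\phi$ & $444+856u+399u^2+21u^3$ & $17/36$ & $-26/45$\\
$\Phi_\lambda$ & $-36-284u-141u^2+21u^3$ & $11/36$ & $43/90$\\
$\Lambda_\phi$ & $72-84u-16u^2+6u^3-18u^4$ & $-5/18$ & $1/5$\\
$\Lambda_\lambda$ & $-408-84u+144u^2-34u^3-18u^4$ & $-49/9$ & $-26/45$\\
$\Xi_\phi$ & $36+372u+523u^2+167u^3-18u^4$ & $-5/6$ & $-3/5$\\
$\Xi_\lambda$ & $36-288u-337u^2-113u^3-18u^4$ & $5/6$ & $17/30$\\
$K_\phi$ & $-240-450u-180u^2$ & $-7/9$ & $1/36$\\
$K_\lambda$ & $240+130u-190u^2-60u^3$ & $67/18$ & $5/12$
\end{tabular}
\caption{The colour structures of eq.~(\ref{Mu}) at $X=Y=\mu^2=1$. The last
two columns give their renormalized two-loop values.}
\label{tab}
\end{table}

Three checks of eq.~(\ref{Tlist}) have been made.
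\begin{itemize}
\item The residue of ${\cal M}$ at $u=0$ is the constant term of its
$t$-integrand at $t\to\infty$, minus the value at $t=0$. It equals $H(0)$
for arbitrary $X$ and $Y$, separately in each of the eight structures.
\item The two-loop values in Table~\ref{tab} determine the
chirality-flipping charged-Higgs terms ($\rho_\phi=\rho_\times=0$) and
chargino terms ($\rho_\lambda=\rho_\times=0$). They agree, in value and in
slope at equal masses, with eqs.~(47), (48) and (62), (63), (66), (67) of
Ref.~\cite{BMU}. In the normalization used there, the photon and gluon
values are $181/81$ and $181/216$ in the first case, and $-1/81$ and
$29/54$ in the second.
\item The structure $\Xi$ does not enter that comparison. In $\Xi$, however,
the external quarks do not couple to the virtual gluon, so that no
dimension-seven operator can produce a pole at $u=1$. That pole must come
entirely from the quadratic divergence of the squark mass, with residue
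$3\partial_Xc^{(0)}$. For the derivatives this predicts $3/10$ and $-1/5$,
as found from Table~\ref{tab}.
\end{itemize}

Insert now the squark and gluino colour factors, and divide by
$-\partial_Xc_7^{(0)}=-1/12$ and $-\partial_Xc_8^{(0)}=5/48$. The generating
functions in eq.~(\ref{main}) become
\begin{align}
\hat{\cal B}_7&=\frac{{\cal E}(u)}{90}\,(132+434u+1041u^2+384u^3-81u^4)\,,
\nonumber\\
\hat{\cal B}_8&=\frac{{\cal E}(u)}{1800}\,
(4368+7366u+16149u^2+9246u^3+1296u^4)\,,\nonumber\\
\hat H_7&=\frac{{\cal N}(\xi)}{15}\,(22-22\xi-20\xi^2)\,,\qquad
\hat H_8=\frac{{\cal N}(\xi)}{300}\,(728-773\xi-850\xi^2)\,,
\end{align}
where
\begin{equation}
{\cal E}(u)=6e^{5u/3}\,\frac{\Gamma(1-u)\Gamma(1+u)\Gamma^2(2+u)}{\Gamma(4+2u)}
=1+\frac{31}{18}u^2+\Bigl(2\zeta_3-\frac{197}{81}\Bigr)u^3+\dots
\end{equation}
The singularities closest to the origin are at $u=\pm1$. The series
therefore diverges factorially, with an ambiguity only of order
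$\Lambda_{\rm QCD}^2/m_\gl^2$. The leading-order coefficients are multiplied
by
\begin{align}
R_7&=1+\frac{272}{45}\,a_s+\frac{1693}{108}\,\beta_0a_s^2
+\Bigl(\frac{16171}{972}+\frac{308}{45}\zeta_3\Bigr)\beta_0^2a_s^3+\dots\,,
\nonumber\\
R_8&=1+\frac{2819}{450}\,a_s+\frac{34769}{2160}\,\beta_0a_s^2
+\Bigl(\frac{199751}{19440}+\frac{2548}{225}\zeta_3\Bigr)\beta_0^2a_s^3+\dots
\label{R78}
\end{align}

For the gluino chain~(\ref{gchain}), with all squarks degenerate, the
variable $w=1/(1+x)$ gives
\begin{equation}
Z=1+n_fa_Y\frac{\varphi}{1-w}\,,\qquad
xV=n_fa_Y\bigl((1-w)^2+w\varphi\bigr)\,,\qquad
\varphi=2-w+\frac{\ln w}{1-w}\,.
\end{equation}
Integration over $w$ then yields
\begin{align}
\delta R_7&=-\frac25\,n_fa_Y
+\Bigl(312\zeta_3-\frac{5629}{15}\Bigr)n_f^2a_Y^2+\dots\,,\nonumber\\
\delta R_8&=-\frac7{25}\,n_fa_Y
+\Bigl(\frac{3022}{75}-\frac{168}5\zeta_3\Bigr)n_f^2a_Y^2+\dots
\end{align}

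As an illustration, take $\alpha_s=0.09$, $a_Y=a_s$, $n_l=5$ and $n_f=6$.
The corrections, in per cent, are:
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & two loops, gluonic & three loops, $n_l$ & four loops, $n_l^2$ &
three loops, $n_f^2$\\ \hline
$R_7$ & $4.3$ & $-0.27$ & $0.01$ & $-0.04$\\
$R_8$ & $4.5$ & $-0.28$ & $0.01$ & $-0.02$
\end{tabular}
\end{center}
Replacing $\beta_0$ by its full five-flavour value $23/3$~\cite{BG} turns the
three-loop $n_l$ term into $+0.6\%$ for both coefficients. This replacement
is only an estimate of the uncalculated gluonic terms. Since the gluino
amplitude is linear in $\delta_{LR,23}$, a bound on this parameter changes
by the same small fractions, with the opposite sign.

\section{Summary}

The gluino-induced dipole coefficients of dimension five were previously
known through two loops. Equation~(\ref{main}) gives their terms with the
highest power of $n_l$ at every order, for arbitrary masses and squark
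mixing. Equation~(\ref{gchain}) does the same for quark--squark loops on the
gluino line. Equation~(\ref{adm}) extends the dipole anomalous dimensions,
previously known through three loops, to all orders at the leading power of
$n_l$. Combined with the evolution of Ref.~\cite{GHM} and the matrix
elements of Ref.~\cite{BGS}, the matching condition completes the
$\alpha_s^2n_l$ correction to the dimension-five gluino amplitude. At equal
masses, the new matching terms are below one per cent.

Since the colour representations were left general, the same formulae cover
the chirality-flipping chargino, neutralino and charged-Higgs loops. In the
last case, the three-loop term is contained in the calculation of
Ref.~\cite{HMS}, with which it has not been compared.

This is not a complete NNLO calculation. The three-loop diagrams without
light-quark loops remain unknown, apart from the $n_f^2$ term. The matching
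of the $m_b$-suppressed dimension-six operators has not been extended.
Finally, the results are expressed through \ms\ parameters, and their
conversion to a supersymmetric scheme must be included before $g_Y$ is
eliminated in favour of $g_s$.

\appendix
\section{Evaluation of the Diagrams}

Throughout, $d=4$, $v=l+r$, and $l_\perp$ is the component of $l$ orthogonal
to $k$. A prime is a derivative with respect to the squared momentum. An
integrand $D(t){\cal J}$ contributes $[t{\cal J}]$. The coefficient of $p^2$
is $\frac18\partial_p^2$ of the scalar part at $\theta=0$, and is the same
for all paths of a diagram. The necessary angular averages are
\begin{equation}
\theta_{\mu\nu}w_\mu\slashed k\gamma_\nu\to\tfrac12\,w\!\cdot\!k\,\Omega\,,
\qquad
\slashed w\Omega_k,\ \Omega_k\slashed w\to-\tfrac12\,w\!\cdot\!k\,\Omega\,,
\qquad
\theta_{\mu\nu}l_\mu k_\nu\,\slashed k\slashed v\to-\tfrac13\,t\,l_\perp^2\Omega\,,
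\end{equation}
for any loop momentum $w$.

Numerators are removed with
\begin{equation}
k\!\cdot\!v\,A\bA=A-\bA\,,\qquad k\!\cdot\!v\,B\bB=B-\bB\,,\qquad
tv^2=4tl_\perp^2+(k\!\cdot\!v)^2\,.
\end{equation}
Terms with only barred or only unbarred propagators are scaleless. Barred
and unbarred propagators can be exchanged by $l\leftrightarrow-r$. For
functions $f(l^2)$ and $\bar g=g(r^2)$, Gaussian integration in Schwinger
parameters gives
\begin{gather}
[l_\perp^2f\bar g]=\tfrac32[f\bar g]_1\,,\qquad
[l\!\cdot\!k\,f\bar g]=[tf\bar g']_1\,,\qquad
[r\!\cdot\!k\,f\bar g]=-[tf'\bar g]_1\,,\nonumber\\
[t^{p+1}f'\bar g']_1=(p-u)[t^pf\bar g]\,,\qquad
[t\,l\!\cdot\!r\,f\bar g]_1=(2+u)[tf\bar g]_2\,.
\end{gather}
In particular, $[\bA B/t]=-I/(1+u)$ and $[t^0\bA\,\partial^2B]=-(8+4u)I$. One
also has $\partial^2A=-8XA^3$ and $\partial^2B=-8YB^3$.

\paragraph{Class $qq$.}
Let $\sigma(t)=\int_l\bA B$ and $h=\sigma/t$. The one-loop subdiagram with
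its two quark propagators equals $-h$ plus terms that contain $\Omega$ or
$\slashed k\Omega\slashed k$. These vanish between
$\gamma_\mu\dots\gamma_\mu$ in four dimensions. The $p^2$ term is
$\frac12\partial^2h=2\sigma''$, which gives $-2uI$. A charged gluon adds
$-2\chi h/t$, which gives $2\chi I/(1+u)$.

\paragraph{Class $q\phi$.}
The three paths are
\begin{align}
\lambda:&\quad-A\bA\;(B+\Omega B^2)(p-l)\star S(p+k)\,\slashed v\;D\,,\nonumber\\
\phi:&\quad-B\;A(p+l)\star(2p+v)_\mu\star A(p+r)\star S(p+k)\,\gamma_\mu\;D\,,
\nonumber\\
g:&\quad-B\bA\;A(p+l)\star(p+v)_\mu\star D_{\mu\nu}(p-k)\,
\slashed k\gamma_\nu/t\,.
\end{align}
Their common $p^2$ term is
$\frac12\bigl(u+\frac u{1+u}\bigr)I+\frac32[\bA AB^2]_1$.

On the path $\lambda$, the $\Omega$ term of the gluino gives $-[\bA B^2]$ and
that of the quark gives $I/(2+2u)$. The $\star$-product gives
$\frac12I+\frac12[\bA AB^2]_1$.

On the path $\phi$, the last two contributions are unchanged, by an
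integration by parts in $l$. The first is replaced by the $\star$-product
within the squark line,
\begin{gather}
U_\mu=2\theta_{\alpha\mu}l_\alpha A'\bA+2\theta_{\mu\beta}r_\beta A\bA'
+2\theta_{\alpha\beta}l_\alpha k_\beta A'\bA'v_\mu\,,\nonumber\\
U_\mu\slashed k\gamma_\mu\to\bigl(l\!\cdot\!k\,A'\bA-r\!\cdot\!k\,A\bA'
-\tfrac23t\,l_\perp^2A'\bA'\bigr)\Omega\,,
\label{Umu}
\end{gather}
which contributes $u[\bA AB]$.

On the path $g$, the $\chi$ term gives $-\chi I/(2+2u)$. The three
$\star$-pairings give
\begin{equation}
-\tfrac12\bigl[B\bA\bigl(l\!\cdot\!k\,A'-(1+u)A
-\tfrac43(1+u)\,l_\perp^2A'\bigr)\bigr]\,.
\end{equation}

\paragraph{Class $q\lambda$.}
The scalar part of the gluino vertex repeats the preceding class with
$X\leftrightarrow Y$, without the gluino $\Omega$ term. The spin part is
$-\slashed k\wedge\gamma_\mu$, and its $p^2$ term is
\begin{equation}
-3X[t\bB A^3B]+\tfrac32[t\bB^2A^2B]_1-\tfrac32[\bB AB]\,.
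\end{equation}
On the paths $\phi$ and $\lambda$, the quark $\Omega$ term and the
$\star$-product with the quark propagator add
$\frac12[t\bB^2A^2B]_1-\frac12[\bB AB]$.

On the path $\lambda$, the $\Omega$ terms of the two gluino propagators add
$-[\bA B^2]$ through the scalar vertex and $3[t\bB AB^2]-[t\bB^2AB]$ through
the spin vertex.

On the path $g$, the $\Omega$ term of the outgoing gluino adds
$-[\bB AB]+3[t\bB AB^2]$. With the spin vertex, the $\chi$ term adds
$-\frac32\chi[\bB AB]$, and the $\star$-products add
$\frac12(1+u)[\bB AB]-\frac12[t\bB^2AB^2]_1$.

\paragraph{Class $\phi\lambda$.}
The path $\phi$ is
\begin{equation}
-A(p+l)\star(2p+v)_\mu\star A(p+r)\;
(v_\mu+\slashed k\wedge\gamma_\mu)\,B\bB\,D\,.
\end{equation}
Its $p^2$ term is
$\frac18[t\,\partial_\alpha(A\bA v_\mu)\,\partial_\alpha(B\bB v_\mu)]$, with
derivatives taken with respect to $l$ at fixed $k$. The component of $v$
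along $k$ gives $-(2+u)I$. The transverse components give
$6[t(l^2AB+l\!\cdot\!r\,A\bB)W]_1$. The sum is $T_0$.

The $\theta$ term on this path is $-U_\mu\slashed k\gamma_\mu B\bB$, with
$U_\mu$ from eq.~(\ref{Umu}). It gives $-(1-u)[tW]+[t^2B\bB W]_1$. On the
path $\lambda$, the product $B\star\bB$ with the spin vertex gives
$[t^2B\bB W]_1$, and the two $\Omega$ terms give $-2[tv^2BW]$.

\paragraph{Class $\phi\phi$.}
The squark self-energy is $v^2\bA D$. It contains no Dirac matrix and has no
term linear in $\theta$. The $p^2$ term is $-Y[tv^2\bA A^2B^3]$. On the path
$\lambda$, the gluino $\Omega$ term adds $[tv^2\bA A^2B^2]$.

\paragraph{Class $\lambda\lambda$.}
The two vertices are $-v_\mu\mp\slashed k\wedge\gamma_\mu$, and the
self-energy is $(v^2+3t)\bB D$. The $p^2$ term is
$-X[t(v^2+3t)\bB A^3B^2]$. On the paths $\lambda$ and $g$, the $\Omega$ terms
of the outer gluino propagators add $2[t(v^2+3t)\bB AB^3]$.

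A charged inner gluino adds $[t\bB^2AB^2(v^2-t-2r\!\cdot\!k)]$. The first two
terms come from its $\Omega$ term, and the last from its $\star$-products
with the vertices. A charged gluon adds
\begin{equation}
\bigl[\bB AB^2\bigl(-4t+(1+u)(3t-k\!\cdot\!v)-\chi(t+k\!\cdot\!v)\bigr)\bigr]\,.
\end{equation}
These three terms come from the $\star$-product of the two vertices, from
those of $D$ with each vertex, and from the $\chi$ term. Removing the
numerators gives eq.~(\ref{Tlist}).

\end{document}
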